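# Asymptotic freeness of rectangular random matrices by one reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benaych-Georges proved that independent bi-unitarily invariant rectangular random matrices are asymptotically free with amalgamation over the algebra of block projections, even when one dimension is negligible compared with the others. We give a short proof from first principles. It uses the invariance of Haar measure under a reflection, Bessel's inequality, and induction on the length of a word. The ratios of the dimensions play no role, so the degenerate case needs no separate argument and no extra hypothesis. We then deduce the existence of the rectangular free convolution and the additivity of the rectangular $R$-transform, for arbitrary symmetric probability measures.

## 1. Introduction

### 1.1 The theorem

Fix $d\ge1$ and an orthogonal decomposition $\mathbb C^N=\mathcal H_1\oplus\dots\oplus\mathcal H_d$. Write $q_k=\dim\mathcal H_k$ and $q=\min_k q_k$. Let $p_k$ be the projection onto $\mathcal H_k$, and let $\mathcal D\cong\mathbb C^d$ be the span of the $p_k$. Put
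$$
\varphi_k(X)=\frac1{q_k}\operatorname{Tr}(p_kXp_k),\qquad E_{\mathcal D}(X)=\sum_k\varphi_k(X)\,p_k .
$$
Call $X$ *centered* if $E_{\mathcal D}(X)=0$. Probabilistic expectation is written $\mathbb E$.

Let $G=U(\mathcal H_1)\times\dots\times U(\mathcal H_d)$. Elements $U\in G$ commute with $\mathcal D$ and satisfy $E_{\mathcal D}(UXU^*)=E_{\mathcal D}(X)$. A family of random matrices is *invariant* if its joint law is unchanged by simultaneous conjugation by any fixed element of $G$.

In asymptotic statements, the dimensions and matrices depend on a suppressed index $n\to\infty$. A family is *bounded* if the operator norm of each member is at most a deterministic constant independent of $n$. It *converges in $\mathcal D$-distribution* if $E_{\mathcal D}(P)$ converges in probability to a deterministic limit for every noncommutative polynomial $P$ in its members, their adjoints, and the $p_k$.

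A product $a_1\cdots a_m$ with $a_j\in\mathcal A_{i_j}$ is *alternating* if $i_j\ne i_{j+1}$ for all $j<m$. Algebras $\mathcal A_i\supset\mathcal D$ are *free with amalgamation over $\mathcal D$* if every alternating product of centered elements is centered. Families are free with amalgamation if the $*$-algebras they generate together with $\mathcal D$ are.

**Theorem 1.** *Suppose $q\to\infty$. Let $\mathcal X_i$, $i\in I$, be independent bounded families of random $N\times N$ matrices, all but at most one of them invariant. Suppose each family converges in $\mathcal D$-distribution. Then so does their union. The limiting families are free with amalgamation over $\mathcal D$, and the joint limit is determined by the individual limits.*

For a $q_k\times q_l$ matrix $Z$, let $\widetilde Z$ be the $N\times N$ matrix with $Z$ in block $(k,l)$ and zeros elsewhere. The *singular law* of $Z$ is the uniform measure on its $\min(q_k,q_l)$ singular values. A random $Z$ is *bi-unitarily invariant* if its law is unchanged by left and right multiplication by fixed unitaries.

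**Corollary 2.** *Suppose $q\to\infty$ and $q_k/N\to\rho_k$, with at most one $\rho_k$ equal to zero. Let $(Z_i)$ be independent bounded random matrices, each of one of these types:*

- *(a) a bi-unitarily invariant $q_k\times q_l$ matrix, $k\neq l$, whose singular law converges in probability to a deterministic law;*
- *(b) a Hermitian unitarily invariant $q_k\times q_k$ matrix whose spectral law converges in probability to a deterministic law;*
- *(c) a $q_k\times q_k$ Haar unitary.*

*Let $\mathcal C$ be a bounded family of deterministic blocks, closed under products and adjoints, whose members in diagonal positions have convergent normalized traces. Then the families $\{\widetilde Z_i\}$ and $\widetilde{\mathcal C}$ converge jointly in $\mathcal D$-distribution to families that are free with amalgamation over $\mathcal D$.*

Corollary 2 contains both main theorems of Benaych-Georges [3, Theorems 1.6 and 1.7]. There, the members of $\mathcal C$ must also be diagonal. When some $\rho_k$ vanishes, the singular values in (a) and the spectra in (b) must also be deterministic.

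### 1.2 Previous results and proofs

For $d=1$, Theorem 1 is Voiculescu's asymptotic freeness theorem [18, 19]. The established proofs, even in that case, follow one of these routes:

- Gaussian moment computations followed by polar decomposition [18].
- Expansion into matrix entries, with estimates of sums indexed by partitions [12, §4.3]. Anderson and Farrell [1] give an argument of this kind that uses only signed-permutation symmetry and moment bounds.
- The Weingarten formula and the asymptotics of the Weingarten function [7, 10].
- Schwinger–Dyson equations combined with concentration of measure on the unitary group [2, §5.4], [8].

For several blocks, Shlyakhtenko [15] treated Gaussian matrices of comparable dimensions. Benaych-Georges [3] proved the invariant case by the second route. His proof expands a product of two traces into entries, estimates the resulting partition sums by induction, and uses a further induction when $\rho_1=0$. Versions with more general deterministic matrices, for comparable dimensions, appear in [4] and [17].

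### 1.3 What is new

The contribution is the proof, in particular the proof of Lemma 3. We estimate a single coefficient $x^*Wy$ of a word $W$ in Haar unitaries, instead of its trace.

A reflection moves $x$ to another basis vector. The errors it causes are coefficients of shorter words, so they are small by induction. Thus the mean size of $x^*Wy$ is, up to a small error, at most that of each of many coordinates of $Wy$. Since $\|Wy\|\le1$, it is small.

The argument has no sums over partitions or permutations, no Gaussian model, and no differentiation on the group. It bounds $\mathbb E|x^*Wy|$ directly, so it also needs no variance or concentration estimate. It therefore dispenses with the main tools of each route above, already for $d=1$. I have not found it in the literature.

Some of the ideas have precedents. For $d=1$, limits of such coefficients are known from work on finite-rank perturbations and vector states [16, 9, 6], which relies on the tools listed above. The reflection step can be viewed as a finite substitute for Schwinger–Dyson integration by parts. Chatterjee [5] used reflections as low-rank perturbations for a different purpose, to prove concentration.

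Sections 2 and 3 contain the entire proof of Theorem 1 and Corollary 2. Section 4 derives their main application in [3].

## 2. The reflection lemma

In this section the dimensions are fixed, with $q\ge2$. Let $(U_i)$ be independent Haar-distributed elements of $G$. A *reduced word of length $m\ge1$* is an expression
$$
W=A_0V_1A_1\cdots V_mA_m
$$
with the following properties:

- each letter $V_j$ is one of the symbols $U_i,U_i^*$;
- the $A_j$ are deterministic matrices of norm at most $1$;
- $A_j$ is centered whenever $1\le j<m$ and $V_{j+1}=V_j^*$.

**Lemma 3.** *For every reduced word $W$ of length $m$ and all deterministic vectors $x,y$ of norm at most $1$,*
$$
\mathbb E|x^*Wy|\le\frac{(6\sqrt d)^m\,m!}{\sqrt{q-1}} .
$$
*The same bound holds for $\mathbb E|\varphi_k(W)|$.*

**Proof.** Let $\varepsilon_m$ be the supremum of $\mathbb E|x^*Wy|$ over such vectors and over reduced words of lengths $1,\dots,m$. Put $\varepsilon_0=0$. Since $\varphi_k(W)$ is an average of diagonal coefficients, these words also satisfy $\mathbb E|\varphi_k(W)|\le\varepsilon_m$.

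Let $W$ have length $m$. Absorbing $A_0,A_m$ into $x,y$, we may assume $A_0=A_m=1$. Write $U=V_1$. The adjoint of a Haar element is Haar, so we may assume that $U$ is one of the $U_i$. For now, let $x$ be a unit vector in a single block $\mathcal H_k$. Set
$$
\beta=\frac1{\sqrt{q-1}}+2(m-1)\varepsilon_{m-1}.
$$

**Step 1. If $x\perp y$, or if $V_m\ne U^*$, then $\mathbb E|x^*Wy|\le\beta$.**

Choose orthonormal vectors $e_1=x,e_2,\dots,e_{q-1}$ in $\mathcal H_k$. If $x\perp y$, choose them all orthogonal to $y$. Fix $b\ge2$ and put
$$
f=\frac{e_1-e_b}{\sqrt2},\qquad R=1-2ff^*.
$$
The reflection $R$ belongs to $G$ and exchanges $x$ with $e_b$. If $x\perp y$, it fixes $y$.

Replace $U$ by $RU$. This does not change the law of $x^*Wy$. It inserts an $R$ just before each $U$ in the word, and just after each $U^*$.

The first $R$ turns $x^*$ into $e_b^*$. If $V_m=U^*$, then $x\perp y$ by hypothesis, and the last $R$ disappears because $Ry=y$.

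At most $m-1$ copies of $R$ remain. Delete them one at a time, from right to left. All factors have norm at most $1$, so each deletion changes the value by at most $2|f^*Sy|$, where $S$ is the part of the word to the right of that copy. Here $S$ is either $V_jA_j\cdots V_m$ with $j\ge2$, or $A_jV_{j+1}\cdots V_m$ with $2\le j<m$. In both cases $S$ is a reduced word of length between $1$ and $m-1$. Hence
$$
\mathbb E|x^*Wy|\le\mathbb E|e_b^*Wy|+2(m-1)\varepsilon_{m-1}.
$$
This also holds trivially for $b=1$. By the Bessel and Cauchy–Schwarz inequalities, $\sum_b|e_b^*Wy|\le\sqrt{q-1}$. Averaging over $b$ proves Step 1.

**Step 2. If $V_m=U^*$, then $\mathbb E|x^*Wx|\le2\beta+\varepsilon_{m-1}$.**

Here $W=UW'U^*$, where $W'$ is either a centered matrix (if $m=2$) or a reduced word of length $m-2$. Therefore
$$
\mathbb E|\varphi_k(W)|=\mathbb E|\varphi_k(W')|\le\varepsilon_{m-1}.
$$
Extend $e_1=x$ to an orthonormal basis $e_1,\dots,e_{q_k}$ of $\mathcal H_k$. For $b\ge2$, the vectors $f_\pm=(e_1\pm e_b)/\sqrt2$ are orthonormal, and
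$$
x^*Wx-e_b^*We_b=f_+^*Wf_-+f_-^*Wf_+ .
$$
By Step 1, the mean absolute value of this difference is at most $2\beta$. Averaging over $b=1,\dots,q_k$ gives $\mathbb E|x^*Wx-\varphi_k(W)|\le2\beta$, which proves Step 2.

**Conclusion.** Split $y$ into a multiple of $x$ and a vector orthogonal to $x$. The two steps give $\mathbb E|x^*Wy|\le3\beta+\varepsilon_{m-1}$ in all cases. A general $x$ of norm at most $1$ satisfies $\sum_k\|p_kx\|\le\sqrt d$. Thus
$$
\varepsilon_m\le\sqrt d\,\Big(\frac3{\sqrt{q-1}}+(6m-5)\,\varepsilon_{m-1}\Big),
$$
and the stated bound follows by induction. ∎

## 3. Asymptotic freeness

**Proposition 4.** *Suppose $q\to\infty$. Let $X_1,\dots,X_m$ be bounded random matrices with labels $i_1,\dots,i_m$, where $i_j\ne i_{j+1}$ for $j<m$. Suppose the families $(X_j:i_j=i)$ are independent, and all but at most one are invariant. If $E_{\mathcal D}(X_j)\to0$ in probability for every $j$, then $E_{\mathcal D}(X_1\cdots X_m)\to0$ in probability.*

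**Proof.** We may assume $m\ge2$. Replacing each $X_j$ by $X_j-E_{\mathcal D}(X_j)$ preserves independence and invariance. It changes the product by a matrix whose norm tends to zero in probability. After rescaling, we may therefore assume that each $X_j$ is centered and has norm at most $1$.

For each invariant family take a Haar element $U_i$ of $G$, independently of everything else. For the exceptional family, if there is one, put $U_i=1$ and do not count it as a letter. Then $X_1\cdots X_m$ has the same law as
$$
(U_{i_1}X_1U_{i_1}^*)\cdots(U_{i_m}X_mU_{i_m}^*).
$$
Two consecutive letters here either enclose a centered $X_j$, or form a pair $U_i^*U_{i'}$ with $i\ne i'$. Conditionally on the $X_j$, this is therefore a reduced word of length between $2$ and $2m$. Lemma 3 gives $\mathbb E|\varphi_k(X_1\cdots X_m)|\to0$ for every $k$. ∎

**Proof of Theorem 1.** Let $\mathcal A$ be the $*$-algebra freely generated by $\mathcal D$ and one indeterminate for each matrix. Let $\mathcal A_i$ be the $*$-subalgebra generated by $\mathcal D$ and the indeterminates of $\mathcal X_i$. For $P\in\mathcal A$, write $P_n$ for its value on the matrices. Write $E(P)$ for the deterministic limit in probability of $E_{\mathcal D}(P_n)$, when it exists.

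By hypothesis, $E$ exists on each $\mathcal A_i$. By Proposition 4, it exists and vanishes on alternating products of $E$-centered elements.

These products, together with $\mathcal D$, span $\mathcal A$. To see this, induct on the number of factors in a product $P_1\cdots P_m$ with $P_j\in\mathcal A_{i_j}$. If two neighbours have the same label, merge them. Otherwise write $P_j=(P_j-E(P_j))+E(P_j)$ and expand. One term is an alternating product of centered elements. Every other term lies in $\mathcal D$, or has a factor in $\mathcal D$ that can be absorbed into a neighbour.

Thus $E$ exists on all of $\mathcal A$, is determined by its restrictions to the $\mathcal A_i$, and makes them free over $\mathcal D$. It inherits positivity and the conditional expectation property from $E_{\mathcal D}$. ∎

Passing to the limit in $q_k\varphi_k(p_kXp_lY)=q_l\varphi_l(p_lYp_kX)$ shows that the limiting $\varphi_k$ is tracial on $p_k\mathcal Ap_k$. If $q_k/N\to\rho_k$, it also gives the same identity with $\rho_k,\rho_l$ in place of $q_k,q_l$. So the limit is a rectangular probability space in the sense of [3].

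**Proof of Corollary 2.** Each $\{\widetilde Z_i\}$ is invariant, and $\widetilde{\mathcal C}$ serves as the exceptional family. By Theorem 1, it suffices to check that each family converges on its own. Only monomials lying in a diagonal block matter.

For $\mathcal C$ and for type (b), convergence follows directly from the hypotheses.

For type (a), the relevant monomials are $(ZZ^*)^r$ and $(Z^*Z)^r$ with $r\ge1$. Their normalized traces equal the $2r$-th moment of the singular law, multiplied by $\min(1,q_l/q_k)$ and $\min(1,q_k/q_l)$ respectively. These factors converge because $\rho_k$ and $\rho_l$ are not both zero.

For type (c), $Z$ has the law of the $k$-th block of a Haar element $U$ of $G$. For $r\ne0$, the power $U^r$ is a reduced word. By Lemma 3, the normalized trace of $Z^r$ tends to zero in probability. ∎

**Remark.** The same proofs work for real matrices and orthogonal groups. All vectors and reflections in Lemma 3 can then be taken real, and in Theorem 1 it suffices by linearity to treat polynomials with real coefficients.

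## 4. The rectangular convolution and its $R$-transform

Now let $d=2$ and fix $\lambda\in[0,1]$. All measures in this section are symmetric probability measures on $\mathbb R$. Write $\mu_A$ for the symmetrized singular law of $A$.

A *model for $\mu$* is a sequence of random $q_1\times q_2$ matrices $A$ such that
$$
q_1\le q_2,\qquad q_1\to\infty,\qquad q_1/q_2\to\lambda,\qquad \mu_A\to\mu\ \text{ weakly in probability}.
$$
A *model for $(\mu,\nu)$* is a pair of independent models $A,B$ for $\mu,\nu$, of the same size, at least one of them bi-unitarily invariant.

Every $\mu$ has a bi-unitarily invariant model: put suitable quantiles on the diagonal and multiply on both sides by independent Haar unitaries. This model is bounded if $\mu$ has compact support.

Define
$$
M_\mu(z)=\int\frac{zx^2}{1-zx^2}\,d\mu(x),\qquad
H_\mu(z)=z\,(1+M_\mu(z))(1+\lambda M_\mu(z)),\qquad
C_\mu=M_\mu\circ H_\mu^{-1}.
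$$
Step 4 below checks that the inverse exists on the negative axis near $0$.

The function $C_\mu$ is the rectangular $R$-transform. It is defined in [3] as the solution near $0$ of $(1+C)(1+\lambda C)=\zeta/H_\mu^{-1}(\zeta)$, which is equivalent. This equation shows that $C_\mu$ determines $H_\mu^{-1}$. It therefore determines $M_\mu$ on an interval, and hence $\mu$ by uniqueness of Stieltjes transforms.

**Theorem 5** ([3, Theorems 3.12 and 3.13]). *There is a commutative, associative, weakly continuous operation $\boxplus_\lambda$ on symmetric probability measures such that*
$$
\mu_{A+B}\to\mu\boxplus_\lambda\nu\quad\text{in probability}
$$
*for every model $(A,B)$ for $(\mu,\nu)$. On an interval $(-\delta,0)$, and hence wherever the functions are jointly continued analytically,*
$$
C_{\mu\boxplus_\lambda\nu}=C_\mu+C_\nu .
$$

Step 2 uses truncation and a rank bound, as does [3]. Step 3 adapts the centered-resolvent method of Haagerup [11] and Lehner [14], in place of the cumulant computations of [3].

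**Proof. Step 1: bounded models.** Suppose $\|A\|,\|B\|\le t$. The $2r$-th moment of $\mu_{A+B}$ is
$$
\varphi_1\big(((\widetilde A+\widetilde B)(\widetilde A+\widetilde B)^*)^r\big).
$$
By Theorem 1 and the computation for type (a) above, it converges in probability to a number depending only on $\mu,\nu,\lambda$. Probability measures on $[-2t,2t]$ form a compact set and are determined by their moments. So $\mu_{A+B}$ converges in probability to a measure depending only on $\mu,\nu,\lambda$.

**Step 2: arbitrary models.** Form $A^t$ by replacing each singular value $s$ of $A$ by $\min(s,t)$, and form $B^t$ likewise. This gives a bounded model for $(\mu^t,\nu^t)$, the images of $\mu,\nu$ under $x\mapsto\max(-t,\min(x,t))$. Let $\sigma_t$ be the corresponding limit from Step 1.

Let $L$ be the Lévy distance, a complete metric for weak convergence. If $\operatorname{rank}(X-Y)\le r$, the min–max principle gives $s_{j+r}(X)\le s_j(Y)$ and $s_{j+r}(Y)\le s_j(X)$ for the singular values in decreasing order [13]. Hence $L(\mu_X,\mu_Y)\le r/q_1$. In particular,
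$$
L(\mu_{A+B},\mu_{A^t+B^t})\le(\mu_A+\mu_B)\{|x|\ge t\}.
$$
Put $\delta_t=(\mu+\nu)\{|x|\ge t\}$. Since $\{|x|\ge t\}$ is closed, the portmanteau theorem gives
$$
L(\mu_{A+B},\sigma_t)\le\delta_t+o_{\mathbb P}(1).
$$
It follows that $L(\sigma_t,\sigma_{t'})\le\delta_t+\delta_{t'}$. So $\sigma_t$ converges as $t\to\infty$ to some $\sigma$, and $\mu_{A+B}\to\sigma$ in probability. This limit depends only on $\mu,\nu,\lambda$, and we define $\mu\boxplus_\lambda\nu=\sigma$.

Commutativity and associativity follow from those of matrix addition, applied to independent bi-unitarily invariant models.

For continuity, let $\mu_j\to\mu$ and $\nu_j\to\nu$. From a bi-unitarily invariant model for $(\mu_j,\nu_j)$, choose one term $(A_j,B_j)$ so far along that:

- $q_1\ge j$ and $|q_1/q_2-\lambda|\le1/j$;
- with probability at least $1-1/j$, the laws $\mu_{A_j},\mu_{B_j},\mu_{A_j+B_j}$ are within $1/j$ of $\mu_j,\nu_j,\mu_j\boxplus_\lambda\nu_j$ respectively.

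The sequence $(A_j,B_j)_j$ is then a model for $(\mu,\nu)$. Hence $\mu_j\boxplus_\lambda\nu_j\to\mu\boxplus_\lambda\nu$.

**Step 3: additivity for compact supports.** In this case $M_\mu,H_\mu,C_\mu$ are analytic near $0$ and vanish there, and $H_\mu'(0)=1$. Take a bounded model and put
$$
\widehat A=\begin{pmatrix}0&A\\A^*&0\end{pmatrix},\qquad \Lambda=p_1+\lambda p_2 .
$$
For small real $c,s$, let $z=s^2/((1+c)(1+\lambda c))$. By the Schur complement formula, the diagonal blocks of $(1+c\Lambda-s\widehat A)^{-1}$ are
$$
\frac{(1-zAA^*)^{-1}}{1+c}\qquad\text{and}\qquad\frac{(1-zA^*A)^{-1}}{1+\lambda c}.
$$
Their normalized traces converge in probability to
$$
\frac{1+M_\mu(z)}{1+c}\qquad\text{and}\qquad\frac{1+\lambda M_\mu(z)}{1+\lambda c}.
$$
Both limits equal $1$ exactly when $M_\mu(z)=c$. In the presence of that equation, the equation defining $z$ is equivalent to $H_\mu(z)=s^2$. Thus, for small $c,s$,
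$$
E_{\mathcal D}\big((1+c\Lambda-s\widehat A)^{-1}\big)\to1\ \text{ in probability}
\quad\Longleftrightarrow\quad c=C_\mu(s^2). \tag{1}
$$

Now set
$$
K_1=1+C_\mu(s^2)\Lambda-s\widehat A,\qquad
K_2=1+C_\nu(s^2)\Lambda-s\widehat B,\qquad
Y_i=K_i^{-1}-1 .
$$
For small $s$ we have $\|Y_i\|\le1/2$, and $E_{\mathcal D}(Y_i)\to0$ in probability by (1). The matrices $Y_1,Y_2$ are independent, and at least one is invariant.

The identity $K_1+K_2-1=K_1(1-Y_1Y_2)K_2$ gives
$$
(K_1+K_2-1)^{-1}=(1+Y_2)\sum_{r\ge0}(Y_1Y_2)^r\,(1+Y_1).
$$
The series converges in norm, uniformly in $n$. After expansion, every term except the initial $1$ is an alternating product of $Y_1$ and $Y_2$. By Proposition 4,
$$
E_{\mathcal D}\big((K_1+K_2-1)^{-1}\big)\to1\quad\text{in probability}.
$$
On the other hand,
$$
K_1+K_2-1=1+\big(C_\mu(s^2)+C_\nu(s^2)\big)\Lambda-s\,\widehat{A+B}.
$$
Applying (1) to the model $A+B$ for $\sigma$ gives $C_\sigma(s^2)=C_\mu(s^2)+C_\nu(s^2)$. By analyticity, $C_\sigma=C_\mu+C_\nu$ near $0$.

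**Step 4: additivity in general.** For any measure $\tau$, the function $M=M_\tau$ is continuous and nondecreasing on $(-\infty,0]$, with $M(0)=0$. It is analytic for $z<0$, where differentiation under the integral gives $|zM'(z)|\le|M(z)|$.

Suppose $\eta>0$ satisfies $M(-\eta)>-1/4$. Then on $[-\eta,0)$,
$$
H_\tau'=(1+M)(1+\lambda M)+zM'\,(1+\lambda+2\lambda M)\ge\frac9{16}-\frac12=\frac1{16}.
$$
Also $H_\tau(-\eta)\le-9\eta/16$. So $H_\tau^{-1}$ and $C_\tau$ are defined and real analytic on $J=(-\eta/2,0)$.

Choose one $\eta$ that works for $\mu,\nu,\sigma$. By weak convergence it also works for $\mu^t,\nu^t,\sigma_t$ when $t$ is large. Step 3 and analyticity then give
$$
C_{\sigma_t}=C_{\mu^t}+C_{\nu^t}\quad\text{on all of } J. \tag{2}
$$

As $t\to\infty$, the three functions $M$ converge pointwise on $[-\eta,0]$. They are monotone and their limits are continuous, so the convergence is uniform. The functions $H$ then converge uniformly too. Their inverses converge on $J$ because $H'\ge1/16$. Hence each term of (2) converges, and $C_\sigma=C_\mu+C_\nu$ on $J$. ∎

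## References

1. G. W. Anderson and B. Farrell, *Asymptotically liberating sequences of random unitary matrices*, Adv. Math. 255 (2014); arXiv:1302.5688.
2. G. W. Anderson, A. Guionnet and O. Zeitouni, *An Introduction to Random Matrices*, Cambridge University Press, 2010.
3. F. Benaych-Georges, *Rectangular random matrices, related convolution*, Probab. Theory Related Fields 144 (2009); arXiv:math/0507336.
4. F. Benaych-Georges, *Rectangular random matrices, related free entropy and free Fisher's information*, arXiv:math/0512081.
5. S. Chatterjee, *Concentration of Haar measures, with an application to random matrices*, J. Funct. Anal. 245 (2007).
6. G. Cébron, A. Dahlqvist and F. Gabriel, *Freeness of type B and conditional freeness for random matrices*, arXiv:2205.01926.
7. B. Collins, *Moments and cumulants of polynomial random variables on unitary groups, the Itzykson–Zuber integral, and free probability*, Int. Math. Res. Not. (2003); arXiv:math-ph/0205010.
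8. B. Collins, A. Guionnet and E. Maurel-Segala, *Asymptotics of unitary and orthogonal matrix integrals*, Adv. Math. 222 (2009); arXiv:math/0608193.
9. B. Collins, T. Hasebe and N. Sakuma, *Free probability for purely discrete eigenvalues of random matrices*, J. Math. Soc. Japan 70 (2018).
10. B. Collins and P. Śniady, *Integration with respect to the Haar measure on unitary, orthogonal and symplectic group*, Comm. Math. Phys. 264 (2006).
11. U. Haagerup, *On Voiculescu's R- and S-transforms for free non-commuting random variables*, in Free Probability Theory, Fields Inst. Commun. 12, Amer. Math. Soc., 1997.
12. F. Hiai and D. Petz, *The Semicircle Law, Free Random Variables and Entropy*, Amer. Math. Soc., 2000.
13. R. A. Horn and C. R. Johnson, *Topics in Matrix Analysis*, Cambridge University Press, 1991, Chapter 3.
14. F. Lehner, *On the computation of spectra in free probability*, J. Funct. Anal. 183 (2001).
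15. D. Shlyakhtenko, *Random Gaussian band matrices and freeness with amalgamation*, Int. Math. Res. Not. (1996).
16. D. Shlyakhtenko, *Free probability of type B and asymptotics of finite-rank perturbations of random matrices*, Indiana Univ. Math. J. 67 (2018); arXiv:1509.08841.
17. R. Speicher and C. Vargas, with an appendix by T. Mai, *Free deterministic equivalents, rectangular random matrix models, and operator-valued free probability theory*, Random Matrices Theory Appl. 1 (2012); arXiv:1110.1237.
18. D. Voiculescu, *Limit laws for random matrices and free products*, Invent. Math. 104 (1991).
19. D. Voiculescu, *A strengthened asymptotic freeness result for random matrices with applications to free entropy*, Int. Math. Res. Not. (1998).
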